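\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\numberwithin{equation}{section}
\allowdisplaybreaks
\def\R{\mathbb{R}}
\def\CS{\mathcal S}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\title[Bubble trees below the critical exponent]
{Bubble Trees of Conformal Metrics with Subcritical Integral Bounds on Scalar Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $g_k$ be metrics of unit volume in a fixed conformal class on a closed $n$-manifold, $n\geq3$. We prove that a subsequence converges in the measured Gromov--Hausdorff sense to a bubble tree, with no loss of volume and no necks, if the positive part of the scalar curvature is bounded in $L^p$ for some $p>\frac{n-1}{2}$. This range of $p$ is optimal. Earlier results required $p\geq\frac n2$; below $\frac n2$ the tree can be infinite. If the whole scalar curvature is bounded in $L^p$, and $p\geq\frac65$ when $n=3$, then the distance on each bubble is the length distance of its limit metric.
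\end{abstract}

\maketitle

\section{Introduction}

This paper determines the exponents $p$ for which an $L^p$ bound on the scalar curvature forces a sequence of conformal metrics to converge to a bubble tree.

Throughout, $(M,g)$ is a smooth closed connected Riemannian manifold of dimension $n\geq3$, and $g_k=u_k^{\frac4{n-2}}g$ with $u_k$ smooth and positive. We write $R_k$, $d_k$, $\mu_k$ for the scalar curvature, distance and volume measure of $g_k$. With $c(n)=\frac{n-2}{4(n-1)}$ we have
\begin{equation}\label{scalar}
-\Delta_gu_k+c(n)R(g)u_k=c(n)R_ku_k^{\frac{n+2}{n-2}}.
\end{equation}

For $p>\frac n2$, Gursky \cite{Gursky} proved compactness under bounds on the volume and on the $L^p$ norm of the full curvature tensor. Dong and Li \cite{DL} treated the Ricci tensor. If one only assumes
\begin{equation}\label{two}
\vol(M,g_k)=1,\qquad \int_M|R_k|^pd\mu_k\leq\Lambda,
\end{equation}
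then bubbles can form. Li and Zhou \cite[Theorem 1.1]{LZ} showed that for $p>\frac n2$ a subsequence converges to a finite bubble tree, and that the necks carry neither volume nor length.

Later work reached the scale invariant exponent $p=\frac n2$. Aldana, Carron and Tapie \cite{ACT} proved Gromov--Hausdorff precompactness when $\|R_k^+\|_{L^{n/2}}$ stays uniformly below its value on the round sphere, a condition that excludes bubbles. They asked when the limit distance is the distance of the limit metric. Dong, Li and Xu \cite{DLX} proved that it is, provided the limit of $|R_k|^{n/2}\mu_k$ has only small atoms. K.~Xu \cite{KXu} carried out the neck analysis for $p=\frac n2$ without smallness; her paper is written for $n=4$ and notes that its main theorem extends to all dimensions. These works use the $\epsilon$-regularity theory of Schr\"odinger operators with potential in $L^{n/2}$. For $p<\frac n2$, \eqref{two} gives no such bound on the potential. What is known there is a bound on the diameter by $\int (R^+)^{\frac{n-1}2}$ in the presence of a Sobolev inequality. It goes back to Topping \cite{Topping}; see also Zhang \cite{Zhang} and Fu and Wu \cite{FW}.

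We show that bubble tree convergence holds for every $p>\frac{n-1}2$, and that it needs only the one-sided assumption
\begin{equation}\label{one}
\vol(M,g_k)=1,\qquad \int_M(R_k^+)^pd\mu_k\leq\Lambda .
\end{equation}

To state this we fix some notation. A \emph{blowup sequence} consists of a point $o\in M$, vectors $x_k\to0$ in $T_oM=\R^n$ and scales $r_k\to0$ such that, with $\Phi_k(x)=\exp_o(x_k+r_kx)$,
$$
r_k^{\frac{n-2}2}u_k\circ\Phi_k\rightharpoonup v\not\equiv0\quad\text{in }W^{1,2}_{loc}(\R^n).
$$
Two blowup sequences, labelled $\alpha$ and $\beta$, are \emph{essentially different} if $o^\alpha\neq o^\beta$ or
\begin{equation}\label{orth}
\frac{r_k^\alpha}{r_k^\beta}+\frac{r_k^\beta}{r_k^\alpha}+\frac{|x_k^\alpha-x_k^\beta|}{r_k^\alpha+r_k^\beta}\to+\infty .
\end{equation}
Given essentially different blowup sequences labelled $\alpha=1,2,\dots$, the \emph{bubbles} are
$$
N^\alpha=S^n=\R^n\cup\{\infty\},\qquad g^\alpha=(v^\alpha)^{\frac4{n-2}}g_{\R^n}.
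$$
We also put $N^0=M$, $\Phi_k^0=\mathrm{id}$ and $g^0=u_0^{\frac4{n-2}}g$, where $u_0$ is the weak limit of $u_k$. Let $\mu^\alpha$ be the volume measure of $g^\alpha$, and $V_\alpha$ its total mass.

For $\beta\neq\alpha$, let $z^{\alpha\beta}\in N^\alpha$ be the point at which $N^\beta$ is seen from $N^\alpha$. Precisely, $z^{0\beta}=o^\beta$; if $\alpha,\beta\geq1$, $o^\alpha=o^\beta$ and $r_k^\beta/r_k^\alpha\to0$, then $z^{\alpha\beta}=\lim(x_k^\beta-x_k^\alpha)/r_k^\alpha\in S^n$; and $z^{\alpha\beta}=\infty$ in all other cases. We always pass to a subsequence along which these ratios have limits. Put $\CS^\alpha=\{z^{\alpha\beta}:\beta\neq\alpha\}$, a countable set which contains $\infty$ when $\alpha\geq1$. Finally, let $\pi^\alpha:\bigsqcup_\beta N^\beta\to N^\alpha$ be the identity on $N^\alpha$ and the constant $z^{\alpha\beta}$ on each other $N^\beta$.

\begin{thm}\label{main1}
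Let $g_k$ satisfy \eqref{one} with $p>\frac{n-1}2$. After passing to a subsequence, $u_k\rightharpoonup u_0$ in $W^{1,2}(M)$, and there is an at most countable family of essentially different blowup sequences with the following properties.

1) $\sum_{\alpha\geq0}V_\alpha=1$.

2) If $p\leq\frac n2$, then $Y^p\sum_{\alpha\geq1}V_\alpha^{1-\frac{2p}n}\leq\Lambda$, where $Y$ is the Yamabe constant $n(n-1)\vol(S^n)^{2/n}$ of the round sphere. In particular there are at most $\Lambda Y^{-n/2}$ bubbles when $p=\frac n2$.

3) Each $N^\alpha$ carries a continuous pseudo-distance $d^\alpha$ such that, for all $x\in N^\beta\setminus\CS^\beta$ and $y\in N^{\beta'}\setminus\CS^{\beta'}$,
$$
\lim_{k\to\infty}d_k(\Phi_k^\beta x,\Phi_k^{\beta'}y)=d(x,y):=\sum_{\alpha\geq0}d^\alpha(\pi^\alpha x,\pi^\alpha y).
$$

4) Let $X$ be the completion of the metric quotient of $(\bigsqcup N^\alpha,d)$, and let $\mu=\sum\mu^\alpha$. Then $X$ is compact, $\mu$ has full support, and $(M,d_k,\mu_k)\to(X,d,\mu)$ in the measured Gromov--Hausdorff sense.
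\end{thm}

The nonzero terms in 3) come from the components that a path from $x$ to $y$ has to cross. So 3) says that the necks, of which there may be infinitely many, have total length zero. Under the two-sided bound we can also identify $d^\alpha$. Write $g^\alpha=(w^\alpha)^2h^\alpha$, where $h^0=g$ and $h^\alpha$ is the round metric for $\alpha\geq1$.

\begin{thm}\label{main2}
In Theorem \ref{main1}, assume \eqref{two}, and assume $p\geq\frac65$ if $n=3$. Then $w^\alpha$ has an approximate limit at $\mathcal H^1$-almost every point, and with these values
\begin{equation}\label{length}
d^\alpha(x,y)=\inf_\gamma\int_\gamma w^\alpha\,ds_{h^\alpha}\qquad\text{for all }x,y\in N^\alpha,
\end{equation}
where $\gamma$ runs over the rectifiable curves from $x$ to $y$. If $p<\frac n2$, then $(w^\alpha)^{\frac{n-2p}p}\in W^{2,p}(N^\alpha)$. If $p\geq\frac n2$ and $V_\alpha>0$, then $d^\alpha$ is a distance inducing the usual topology of $N^\alpha$.
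\end{thm}

This answers the question of \cite{ACT} with no smallness assumption and below the critical exponent. The proof rests on the following estimate, which holds however many bubbles are present. For $p=2$ and $n\geq5$, a $W^{2,2}$ bound on a power of the conformal factor was obtained by X.~Xu \cite{XXu}.

\begin{thm}\label{main3}
Let $\frac{2n}{n+2}\leq p<\frac n2$. There is $C=C(M,g,p)$ such that every smooth metric $g'=w^2g$ satisfies
\begin{multline*}
\big\|w^{\frac{n-2p}p}\big\|_{W^{2,p}(M,g)}^p+\int_M|Rm(g')|^pdV_{g'}\\
\leq C\int_M|R(g')|^pdV_{g'}+C\vol(M,g')^{1-\frac{2p}n}.
\end{multline*}
\end{thm}

Each part of bubble tree convergence has its own sharp exponent.

\begin{thm}\label{main4}
For sequences satisfying \eqref{one}, the following hold up to subsequences:

a) the volume identity $\sum V_\alpha=1$, if $p\geq1$;

b) Gromov--Hausdorff convergence to a compact space, if $p\geq\frac{n-1}2$;

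c) convergence to the bubble tree as in Theorem \ref{main1}, if $p>\frac{n-1}2$;

d) finiteness of the number of bubbles, if $p\geq\frac n2$.

\noindent Each statement fails for every other $p>0$, already for sequences on the round $S^n$ that satisfy \eqref{two}.
\end{thm}

Thus the range in Theorem \ref{main1} is optimal in all dimensions, and the range in Theorem \ref{main2} is optimal for $n\geq4$. For $n=3$ some extra restriction in Theorem \ref{main2} is necessary: \eqref{length} can fail for $1<p\leq\frac76$ (Example \ref{shortcut}). We do not determine the exact threshold for \eqref{length} in dimension three. On $S^3$ it lies in $[\frac76,\frac65)$, by Remark \ref{below}.

In place of $\epsilon$-regularity and the Three Circles Theorem of \cite{LZ}, we use two tools that do not require the curvature to be small anywhere. The profile decomposition of Solimini and G\'erard finds all the bubbles. A local form of Topping's covering argument shows that a minimizing geodesic spends little time away from the $m$ largest ones, and the resulting error tends to zero with $m$ exactly when $p>\frac{n-1}2$.

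Section 2 collects the results that we quote. Section 3 gives lower bounds for the volume of balls. In Section 4 we build the bubble tree and prove Theorem \ref{main1}. Theorems \ref{main3} and \ref{main2} are proved in Sections 5 and 6, and Section 7 contains the examples.

\section{Preliminary}

We write $2^*=\frac{2n}{n-2}$ and
$$
\sigma=n-2p .
$$
The range $\frac{n-1}2<p<\frac n2$ is then $0<\sigma<1$. Since the volume is $1$, \eqref{two} and \eqref{one} imply the same bounds for all smaller exponents, with a different $\Lambda$.

\begin{thm}[Lions \cite{Lions}]\label{lions}
If $u_k\rightharpoonup u_0$ in $W^{1,2}(M)$, then along a subsequence $|u_k|^{2^*}dV_g$ converges weakly to the sum of $|u_0|^{2^*}dV_g$ and at most countably many point masses.
\end{thm}

\begin{thm}[Solimini \cite{Solimini}, G\'erard \cite{Gerard}]\label{profile}
Let $f_k$ be bounded in $\dot W^{1,2}(\R^n)=\{f\in L^{2^*}:\nabla f\in L^2\}$. Along a subsequence there are at most countably many nonzero $v^j\in\dot W^{1,2}(\R^n)$ and sequences $(x_k^j,r_k^j)\in\R^n\times(0,\infty)$, any two of which satisfy \eqref{orth}, such that
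$$
(r_k^j)^{\frac{n-2}2}f_k(x_k^j+r_k^j\,\cdot)\rightharpoonup v^j,\qquad
\int|f_k|^{2^*}\to\sum_j\int|v^j|^{2^*}.
$$
\end{thm}

See \cite{DT} for a version on compact manifolds. We also need a trace inequality on curves. Let $(N,h)$ be a closed $n$-manifold and $n-1<q<n$. A function $\phi\in W^{1,q}(N)$ has Lebesgue points outside a set of Hausdorff dimension at most $n-q<1$ (see \cite{Ziemer}), and we always use its Lebesgue values. We write $\phi_B$ for its mean over $B$.

\begin{thm}[Adams \cite{Adams}; see also \cite{Ziemer}]\label{adams}
Let $\kappa=\frac q{n-q}$. Let $B\subset N$ be a geodesic ball of radius less than $\delta_0(N,h)$, and let $\lambda$ be a Borel measure on $B$ with $\lambda(B_r(z))\leq2r$ for all $z$ and $r$. Then
$$
\|\phi-\phi_B\|_{L^\kappa(\lambda)}\leq C(N,h,q)\|\nabla\phi\|_{L^q(B)}.
$$
\end{thm}

\section{Volume of geodesic balls}

In this section $\frac{n-1}2\leq p\leq\frac n2$, and $g'=u^{\frac4{n-2}}g=w^2g$ is one metric satisfying \eqref{one}, with volume measure $\mu'$. Balls, lengths and distances refer to $g'$. Constants depend only on $(M,g)$, $p$ and $\Lambda$.

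Apply the Sobolev inequality of $(M,g)$ to $uf$, and use the conformal covariance of $-\Delta+c(n)R$. This gives
\begin{equation}\label{sob}
\Big(\int|f|^{2^*}d\mu'\Big)^{\frac{n-2}n}\leq C_0\int\big(|\nabla f|_{g'}^2+Wf^2\big)d\mu',\qquad W=R(g')^++w^{-2}.
\end{equation}
Put $\nu=W^p\mu'$. Since $\int w^{-2p}d\mu'=\int w^\sigma dV_g\leq C$, we have $\nu(M)\leq C$.

The next lemma is a version of Topping's alternative \cite{Topping,FW}.

\begin{lem}\label{alternative}
There is $\epsilon_0>0$ such that for all $x\in M$ and $t>0$, either $\mu'(B_t(x))\geq\epsilon_0t^n$, or $\nu(B_s(x))\geq\epsilon_0s^\sigma$ for some $s\in(0,t]$.
\end{lem}

\begin{proof}
Suppose that both fail. Let $s\leq t$ satisfy $\mu'(B_s)\leq\epsilon_0s^n$. In \eqref{sob} take a cut-off function for $B_{s/2}$ in $B_s$ with gradient at most $2/s$. By H\"older's inequality,
$$
\mu'(B_{s/2})^{\frac{n-2}n}\leq C_0\Big(4\epsilon_0s^{n-2}+(\epsilon_0s^{\sigma})^{\frac1p}(\epsilon_0s^n)^{1-\frac1p}\Big)=5C_0\epsilon_0s^{n-2}.
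$$
If $\epsilon_0$ is small, this implies $\mu'(B_{s/2})\leq\epsilon_0(s/2)^n$. By induction $\mu'(B_s)\leq\epsilon_0s^n$ for all $s=2^{-j}t$. As $g'$ is smooth, this is impossible when $\epsilon_0$ is less than the volume of the Euclidean unit ball.
\end{proof}

\begin{lem}\label{geodesic}
Let $E$ be a Borel subset of a minimizing geodesic, and $E_t$ its open $t$-neighborhood. Then
$$
\mathcal H^1(E)\leq Ct^{1-n}\mu'(E_t)+Ct^{1-\sigma}\nu(E_t).
$$
\end{lem}

\begin{proof}
Let $\lambda=t^{1-n}\mu'+t^{1-\sigma}\nu$. Since $\sigma\leq1$, Lemma \ref{alternative} gives for each $x\in E$ a radius $s\leq t$ with $\lambda(B_s(x))\geq\epsilon_0s$. Choose disjoint balls $B_{s_i}(x_i)$ among these such that the balls $B_{5s_i}(x_i)$ cover $E$. A minimizing geodesic has length at most $10s_i$ in $B_{5s_i}(x_i)$. Hence $\mathcal H^1(E)\leq10\sum s_i\leq10\epsilon_0^{-1}\lambda(E_t)$.
\end{proof}

\begin{cor}\label{lower}
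Let $0<r\leq1$.

1) $(M,g')$ contains at most $Cr^{-n}$ disjoint balls of radius $r$. In particular $\diam(M,g')\leq C$.

2) If $p>\frac{n-1}2$, then $\mu'(B_r(x))\geq C^{-1}r^{n_p}$ for all $x$, where $n_p=\frac{2p}{2p-n+1}\geq n$.
\end{cor}

\begin{proof}
We may ignore balls equal to $M$. Let $E$ be a minimizing geodesic of length $r/2$ starting at $x$. For $t\leq r/2$, Lemma \ref{geodesic} gives
$$
r\leq Ct^{1-n}\mu'(B_r(x))+Ct^{1-\sigma}\nu(B_r(x)).
$$
For 1), take $t=r/2$ and sum over the balls. For 2), take $t=(c_1r)^{\frac1{1-\sigma}}$, with $c_1$ so small that the last term is at most $r/2$. Then $\mu'(B_r(x))\geq C^{-1}rt^{n-1}$, and $1+\frac{n-1}{1-\sigma}=n_p$.
\end{proof}

It follows that an almost conformal annulus of small volume has small diameter, whatever its modulus.

\begin{lem}\label{annulus}
Let $p>\frac{n-1}2$, $0\leq a<b$ and $A=\{x\in\R^n:\frac a2\leq|x|\leq2b\}$. Let $\Psi:A\to M$ be a smooth embedding with $\omega^2g_{\R^n}\leq\Psi^*g'\leq4\omega^2g_{\R^n}$ for some positive continuous function $\omega$. Then
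$$
\diam\Psi(\{a\leq|x|\leq b\})\leq C\mu'(\Psi(A))^{1/n_p}.
$$
\end{lem}

\begin{proof}
Put $V=\mu'(\Psi(A))\leq1$. As in the Courant--Lebesgue lemma, choose $b'\in(b,2b)$ with $b'\int_{|x|=b'}\omega^n\leq CV$. The $g'$-distance from a fixed point, pulled back by $\Psi$, has local Lipschitz constant at most $2\omega$. By Morrey's inequality on the $(n-1)$-dimensional sphere, $\Psi(\{|x|=b'\})$ has diameter at most $CV^{1/n}$. If $a>0$, choose $a'\in(\frac a2,a)$ in the same way.

Let $\Omega$ be the image of $\{a'<|x|<b'\}$, or of $\{|x|<b'\}$ if $a=0$. For $y\in\Omega$, the ball of radius $\dist(y,\partial\Omega)$ about $y$ lies in $\Omega$. So $\dist(y,\partial\Omega)\leq CV^{1/n_p}$ by Corollary \ref{lower}. Thus the connected set $\Omega$ lies in the $CV^{1/n_p}$-neighborhood of at most two sets of diameter $CV^{1/n}\leq CV^{1/n_p}$. The lemma follows.
\end{proof}

\section{Bubble tree}

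From now on, balls in $N^\alpha$ refer to $h^\alpha$. Define $\pi_k^\alpha:M\to N^\alpha$ as follows. We set $\pi_k^0=\mathrm{id}$. For $\alpha\geq1$, $\pi_k^\alpha$ is the inverse of $\Phi_k^\alpha$ on a fixed small normal ball about $o^\alpha$, and equals $\infty$ elsewhere.

\subsection{The volume identity}

\begin{lem}\label{disjoint}
Let $\alpha\neq\beta$, and let $K^\alpha\subset N^\alpha\setminus\{z^{\alpha\beta}\}$ and $K^\beta\subset N^\beta\setminus\{z^{\beta\alpha}\}$ be compact. Then $(\pi_k^\alpha)^{-1}(K^\alpha)$ and $(\pi_k^\beta)^{-1}(K^\beta)$ are disjoint for large $k$. In particular, $\pi_k^\alpha\circ\Phi_k^\beta\to z^{\alpha\beta}$ uniformly on compact subsets of $N^\beta\setminus\CS^\beta$.
\end{lem}

\begin{proof}
By symmetry we may assume that $\beta\geq1$, and that either $\alpha=0$ or $r_k^\beta/r_k^\alpha$ is bounded. We may also assume $z^{\beta\alpha}=\infty$, since this is then part of its definition. So $K^\beta$ is a compact subset of $\R^n$. By \eqref{orth} and the definition of $z^{\alpha\beta}$, we have $\pi_k^\alpha\circ\Phi_k^\beta\to z^{\alpha\beta}$ uniformly on $K^\beta$. This proves the first claim. The second follows, for any pair $\alpha\neq\beta$, by taking for $K^\alpha$ the complement of a small ball about $z^{\alpha\beta}$.
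\end{proof}

\begin{pro}\label{volume}
Assume \eqref{one} with $p\geq1$. Along a subsequence there is a family of essentially different blowup sequences for which 1) and 2) of Theorem \ref{main1} hold, and
\begin{equation}\label{measure}
(\pi_k^\alpha)_*\mu_k\rightharpoonup\mu^\alpha+\sum_{\beta\neq\alpha}V_\beta\,\delta_{z^{\alpha\beta}}\qquad\text{for every }\alpha .
\end{equation}
\end{pro}

\begin{proof}
Multiplying \eqref{scalar} by $u_k$ shows that $u_k$ is bounded in $W^{1,2}$. By Theorem \ref{lions} we may assume $\mu_k\rightharpoonup\mu^0+\sum_om_o\delta_o$.

Fix an atom $o$. In normal coordinates at $o$, apply Theorem \ref{profile} to $f_k=\eta u_k$, where $\eta$ is a cut-off function equal to $1$ near $0$. The supports of the $f_k$ lie in a fixed ball and $v^j\neq0$. Hence $(x_k^j,r_k^j)$ is bounded, and we may assume that it converges to $(x^j,r^j)$. Let $\lambda^j$ be the image of $(v^j)^{2^*}dx$ under $x\mapsto x^j+r^jx$, and let $\lambda$ be a weak limit of $f_k^{2^*}dx$. As in Lemma \ref{disjoint}, different profiles occupy asymptotically disjoint regions, so $\lambda\geq\sum\lambda^j$ by Fatou's lemma. The total masses agree, hence $\lambda=\sum\lambda^j$. Evaluating at $\{0\}$, we see that the profiles with $x^j=0$ and $r^j=0$ have total volume $m_o$. These profiles are bubbles. A diagonal argument over the atoms gives 1). We may also assume that $u_k$ and all its rescalings converge almost everywhere.

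Take compact sets $K^\beta\subset N^\beta\setminus\CS^\beta$ for finitely many $\beta$. By Lemma \ref{disjoint} and Fatou's lemma, any weak limit of $(\pi_k^\alpha)_*\mu_k$ dominates $\sum_\beta\pi^\alpha_*(\mu^\beta|_{K^\beta})$. It therefore dominates the right side of \eqref{measure}. Both measures have mass $1$, which proves \eqref{measure}.

Now let $p\leq\frac n2$, and let $F$ be a finite set of indices $\alpha\geq1$. For $\alpha\in F$ take $\eta\in C_c^\infty(\R^n)$ with $0\leq\eta\leq1$, vanishing near $z^{\alpha\beta}$ for all $\beta\in F\setminus\{\alpha\}$. Put $\eta_k=\eta\circ\pi_k^\alpha$, with $\eta(\infty)=0$. By \eqref{scalar},
$$
\int|\nabla(\eta_ku_k)|^2dV_g=\int|\nabla\eta_k|^2u_k^2dV_g+c(n)\int R_k\eta_k^2d\mu_k+o(1).
$$
Along a subsequence, let
$$
a=\lim\int\eta_k^{2^*}d\mu_k\geq\int(\eta v^\alpha)^{2^*}dx,\qquad
\Lambda_\alpha=\lim\int_{\{\eta_k>0\}}(R_k^+)^pd\mu_k .
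$$
Then $\sum_F\Lambda_\alpha\leq\Lambda$ by Lemma \ref{disjoint}. Since $p\leq\frac n2$, we have $\eta^2\leq\eta^{2^*(1-1/p)}$. The sharp Sobolev inequality of $\R^n$ and H\"older's inequality now give
$$
Ya^{\frac{n-2}n}\leq\frac1{c(n)}\int|\nabla\eta|^2(v^\alpha)^2dx+\Lambda_\alpha^{\frac1p}a^{1-\frac1p}.
$$
We can let $\eta\to1$ almost everywhere with $\|\nabla\eta\|_{L^n}\to0$, and then the integral on the right tends to $0$. Dividing by $a^{1-1/p}$ gives $Y^pV_\alpha^{\sigma/n}\leq\Lambda_\alpha+o(1)$. Summing over $F$ proves 2).
\end{proof}

\subsection{The distance on one component}

For the rest of this section we lower $p$, if necessary, so that $0<\sigma<1$. We write $\diam_k$ for the diameter with respect to $d_k$. In this subsection $\alpha$ is fixed, and we drop it from $N^\alpha$, $\CS^\alpha$, $\Phi_k^\alpha$ and $\pi_k^\alpha$.

\begin{lem}\label{cut}
For $z\in N$ and $\epsilon>0$ there is $\rho_0=\rho_0(z,\epsilon)>0$ such that
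$$
\limsup_{k\to\infty}\diam_k\Phi_k\big(\overline B_{\rho_0}(z)\setminus B_\rho(z)\big)<\epsilon\qquad\text{for all }0<\rho<\rho_0 .
$$
If $z\notin\CS$, the same holds for the whole ball $\overline B_{\rho_0}(z)$.
\end{lem}

\begin{proof}
Choose $\rho_0$ so small that $\overline B_{2\rho_0}(z)\setminus\{z\}$ does not contain $\infty$ and has small mass for the limit measure in \eqref{measure}. If $z\notin\CS$, then $z\neq\infty$ and $z$ is not an atom of that measure. The maps $\Phi_k$ are asymptotically conformal, locally uniformly away from $\infty$. So Lemma \ref{annulus} applies in normal coordinates at $z$, when $\rho_0$ is small and $k$ is large.
\end{proof}

By Corollary \ref{lower} we may assume that $d_k(\Phi_kx,\Phi_ky)$ converges for all $x,y$ in a countable dense subset of $N\setminus\CS$. By the last assertion of Lemma \ref{cut}, it then converges for all $x,y\in N\setminus\CS$. Call the limit $d^\alpha(x,y)$. For every $z\in N$, the set $B_{\rho_0}(z)\setminus\CS$ has $d^\alpha$-diameter at most $\epsilon$. Hence $d^\alpha$ extends to a continuous pseudo-distance on $N$. A diagonal argument does this for all $\alpha$ at once.

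For $\rho<\rho_0(z,\epsilon)$ and large $k$, the sphere $\Sigma_k(z,\rho)=\Phi_k(\partial B_\rho(z))$ has three properties:
\begin{itemize}
\item[(i)] it separates $\pi_k^{-1}(B_\rho(z))$ from the rest of $M$;
\item[(ii)] $\diam_k\Sigma_k(z,\rho)<\epsilon$;
\item[(iii)] it contains $\Phi_k(z')$ for a fixed $z'\notin\CS$ with $d^\alpha(z,z')\leq\epsilon$.
\end{itemize}

\begin{lem}\label{near}
Let $\gamma_k$ be a minimizing $g_k$-geodesic from $a_k$ to $b_k$, where $\pi_ka_k\to a$ and $\pi_kb_k\to b$. Let $K\subset N\setminus\CS$ be compact and nonempty, and let $t>0$. Then the part of $\gamma_k$ within distance $t$ of $\Phi_k(K)$ has length at most $d^\alpha(a,b)+2t+o(1)$.
\end{lem}

\begin{proof}
Put $A_k=d_k(a_k,\Phi_kK)$, $A_k'=d_k(b_k,\Phi_kK)$ and $L_k=d_k(a_k,b_k)$. Given $\epsilon>0$, there is $a'\notin\CS$ with
$$
d^\alpha(a,a')\leq\epsilon,\qquad d_k(a_k,\Phi_ka')\leq A_k+\epsilon\quad\text{for large }k .
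$$
Indeed, if $a\notin\CS$ we take $a'=a$ and use Lemma \ref{cut}. If $a\in\CS$, we take $\rho$ so small that $\overline B_\rho(a)$ misses $K$. Every path from $a_k$ to $\Phi_kK$ then meets $\Sigma_k(a,\rho)$, and (ii) and (iii) apply.

Choose $b'$ in the same way. The triangle inequality through $\Phi_ka'$ and $\Phi_kb'$ gives, as $\epsilon$ is arbitrary,
$$
L_k\leq A_k+A_k'+d^\alpha(a,b)+o(1).
$$
If $\gamma_k$ is parametrized by arclength and $\gamma_k(s)$ is within distance $t$ of $\Phi_kK$, then $A_k-t\leq s\leq L_k-A_k'+t$. This proves the lemma.
\end{proof}

\subsection{No necks}

Order the bubbles so that $V_1\geq V_2\geq\cdots$. Sums over $\alpha\leq m$ run over the indices that occur.

\begin{pro}\label{noneck}
For $m\geq1$ put $d_k^m(x,y)=\sum_{\alpha\leq m}d^\alpha(\pi_k^\alpha x,\pi_k^\alpha y)$. Then, uniformly on $M\times M$ as $k\to\infty$,
$$
d_k^m-o(1)\leq d_k\leq d_k^m+Cm^{1-\frac1\sigma}+o(1),
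$$
where $C$ does not depend on $m$.
\end{pro}

\begin{proof}
By compactness it suffices to consider $a_k,b_k\in M$ such that $\pi_k^\alpha a_k\to a^\alpha$ and $\pi_k^\alpha b_k\to b^\alpha$ for all $\alpha\leq m$. Let $\gamma_k$ be a minimizing $g_k$-geodesic from $a_k$ to $b_k$.

\emph{Upper bound.} Put $t=m^{-1/\sigma}$. By Proposition \ref{volume}, $V_\alpha\leq C\alpha^{-n/\sigma}$ for $\alpha\geq1$. Hence
$$
\sum_{\alpha>m}V_\alpha\leq Cm^{1-\frac n\sigma}=Ct^{n-\sigma}.
$$
Choose nonempty compact sets $K^\alpha\subset N^\alpha\setminus\CS^\alpha$ with $\sum_{\alpha\leq m}\mu^\alpha(N^\alpha\setminus K^\alpha)\leq t^{n-\sigma}$, and put $K_k=\bigcup_{\alpha\leq m}\Phi_k^\alpha(K^\alpha)$. The volume identity, Lemma \ref{disjoint} and Fatou's lemma give $\mu_k(M\setminus K_k)\leq Ct^{n-\sigma}$ for large $k$.

Let $E$ be the set of points of $\gamma_k$ at distance at least $t$ from $K_k$. Then $E_t\subset M\setminus K_k$, so $E$ has length at most $Ct^{1-\sigma}$ by Lemma \ref{geodesic}. Lemma \ref{near} controls the rest of $\gamma_k$. Therefore
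$$
d_k(a_k,b_k)\leq\sum_{\alpha\leq m}d^\alpha(a^\alpha,b^\alpha)+2(m+1)t+Ct^{1-\sigma}+o(1).
$$
Since $mt=t^{1-\sigma}=m^{1-1/\sigma}$, this is the upper bound.

\emph{Lower bound.} Fix $\epsilon>0$, and put
$$
P^\alpha=\{a^\alpha,b^\alpha\}\cup\{z^{\alpha\beta}:\beta\leq m,\ \beta\neq\alpha\}.
$$
Take $\rho$ so small that, for each $\alpha\leq m$, the balls $\overline B_\rho(z)$ with $z\in P^\alpha$ are disjoint and $\rho<\rho_0(z,\epsilon)$. By Lemma \ref{disjoint}, the sets
$$
\Omega_k^\alpha=\Phi_k^\alpha\Big(N^\alpha\setminus\bigcup_{z\in P^\alpha}B_\rho(z)\Big),\qquad\alpha\leq m,
$$
are disjoint for large $k$.

Suppose $a^\alpha\neq b^\alpha$. By (i), $\gamma_k$ has a subarc from $\Sigma_k(a^\alpha,\rho)$ to $\Sigma_k(b^\alpha,\rho)$ that avoids the preimages under $\pi_k^\alpha$ of $B_\rho(a^\alpha)$ and $B_\rho(b^\alpha)$. By (ii) and (iii), its length is at least $d^\alpha(a^\alpha,b^\alpha)-5\epsilon$ for large $k$. For any other $z\in P^\alpha$, the part of this subarc in $(\pi_k^\alpha)^{-1}(B_\rho(z))$ lies between its first and last visits to $\Sigma_k(z,\rho)$. As $\gamma_k$ is minimizing, that part has length less than $\epsilon$. So $\gamma_k\cap\Omega_k^\alpha$ has length at least $d^\alpha(a^\alpha,b^\alpha)-(m+5)\epsilon$. This is also true when $a^\alpha=b^\alpha$. Sum over $\alpha\leq m$ and let $\epsilon\to0$.
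\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Parts 1) and 2) are in Proposition \ref{volume}. Let $K$ be a finite disjoint union of compact sets $K^\alpha\subset N^\alpha\setminus\CS^\alpha$. Let $\Phi_k:K\to M$ equal $\Phi_k^\alpha$ on $K^\alpha$; this map is injective for large $k$. Apply Lemma \ref{disjoint} and Proposition \ref{noneck}, and let $m\to\infty$. Since $\sigma<1$, we get
\begin{equation}\label{uniform}
d_k(\Phi_kx,\Phi_ky)\to d(x,y)\quad\text{uniformly on }K\times K .
\end{equation}
This proves 3). As $d=d^\alpha$ on $N^\alpha$, it also shows that $d$ is finite everywhere.

Given a small $\epsilon>0$, choose $K$ with $\mu(K)>1-\epsilon$. The densities of $\Phi_k^*\mu_k$ converge almost everywhere on $K$ to that of $\mu$, and their integrals are at most $1$. So for large $k$, $\Phi_k^*\mu_k$ and $\mu|_K$ differ by at most $2\epsilon$ in total variation, and $\mu_k(M\setminus\Phi_kK)\leq2\epsilon$. By Corollary \ref{lower}, $\Phi_kK$ is $C\epsilon^{1/n_p}$-dense in $(M,d_k)$.

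Now apply \eqref{uniform} to $K\cup\{x\}$, where $x$ is any point of the dense set $\bigsqcup(N^\alpha\setminus\CS^\alpha)$. It follows that $K$ is $C\epsilon^{1/n_p}$-dense in $X$. Hence $X$ is compact. The maps $\Phi_k$ are almost isometric and almost measure preserving between almost dense sets of almost full measure, which is the convergence in 4). The lower bound in Corollary \ref{lower} passes to the limit, so $\mu$ has full support.
\end{proof}

\section{A $W^{2,p}$-estimate}

For $p<\frac n2$, the bound \eqref{two} turns \eqref{scalar} into a sublinear equation with a coefficient in $L^p$. We first prove a pointwise gradient estimate for such equations. The radius in its proof is chosen in the manner of Hedberg \cite{Hedberg}. In this section balls and norms refer to $g$, and
$$
\mathcal M_sF(x)=\sup_{r>0}\Big(\frac1{|B_r(x)|}\int_{B_r(x)}|F|^s\Big)^{1/s}.
$$

\begin{lem}\label{gradient}
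Let $0\leq\theta<1$, $\frac n{n-2}<a<\infty$ and $\frac1s=\frac2n+\frac{1-\theta}a$. If $u$ is smooth and positive on $M$, $F$ is continuous, and $|\Delta u|\leq Fu^\theta$, then
$$
|\nabla\log u|^2\leq C(M,g,\theta,a)\big(1+u^{\theta-1}\mathcal M_sF\big).
$$
\end{lem}

\begin{proof}
Fix $x\in M$ and a small $r_0=r_0(M,g)$. Define $r$ by
$$
r^{-2}=\max\{r_0^{-2},\,u(x)^{\theta-1}\mathcal M_sF(x)\}.
$$
Replace $g$, $u$, $F$ by $r^{-2}g$, $u/u(x)$, $r^2u(x)^{\theta-1}F$. The inequality $|\Delta u|\leq Fu^\theta$ is preserved. Now $u(x)=1$, $\mathcal M_sF(x)\leq1$, and the metric on $B_1=B_1(x)$ is close to Euclidean. We must show that $|\nabla u(x)|\leq C$. Put
$$
E(\rho)=\sup_{0<\tau\leq\rho}\tau^{-\frac na}\|u\|_{L^a(B_\tau)},
$$
which is finite since $u$ is smooth.

Let $\frac12\leq\rho'\leq1$ and $\frac1b=\frac1a+\frac2n=\frac1s+\frac\theta a$, so that $b>1$. By H\"older's inequality,
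\begin{equation}\label{morrey}
\|\Delta u\|_{L^b(B_\tau\cap B_{\rho'})}\leq CE(\rho')^\theta\tau^{\frac nb}\qquad\text{for all }\tau>0 .
\end{equation}
On $B_{\rho'}$ write $u=H+P$, where $H$ is harmonic and $P$ vanishes on the boundary. Then $H>0$. The Dirichlet Green function satisfies $0\leq G(y,z)\leq C\dist(y,z)^{2-n}$, and at the center $|\nabla_xG(x,z)|\leq C\dist(x,z)^{1-n}$. Summing \eqref{morrey} over dyadic annuli gives
\begin{equation}\label{center}
|P(x)|+|\nabla P(x)|\leq CE(\rho')^\theta .
\end{equation}
We also have $\tau^{-n/a}\|P\|_{L^a(B_\tau)}\leq CE(\rho')^\theta$ for all $\tau\leq\rho'$. To see this, use the Hardy--Littlewood--Sobolev inequality for the part of $\Delta u$ in $B_{2\tau}$, and the same dyadic sum for the rest.

Let $\frac12\leq\rho<\rho'$. By \eqref{center}, $H(x)\leq1+CE(\rho')^\theta$. By Harnack's inequality, $\sup_{B_\rho}H\leq C(\rho'-\rho)^{-C}H(x)$. Since $\theta<1$, Young's inequality yields
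$$
E(\rho)\leq C(\rho'-\rho)^{-C}\big(1+E(\rho')^\theta\big)\leq\tfrac12E(\rho')+C'(\rho'-\rho)^{-C'}.
$$
The standard iteration lemma \cite[Lemma 4.3]{HL} gives $E(\frac12)\leq C$. Finally take $\rho'=\frac12$. Then \eqref{center} and $|\nabla H(x)|\leq CH(x)$ show that $|\nabla u(x)|\leq C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Write $g'=u^{\frac4{n-2}}g$, and put
$$
\theta=\frac{n+2}{n-2}-\frac{2^*}p,\qquad f=u^{1-\theta}=w^{\frac\sigma p},\qquad
I=\int|R(g')|^pdV_{g'}+\vol(M,g')^{\frac\sigma n}.
$$
The assumption on $p$ says exactly that $0\leq\theta<1$. By \eqref{scalar}, $|\Delta u|\leq Fu^\theta$, where
$$
F=c(n)|R(g')|u^{2^*/p}+c(n)|R(g)|f,\qquad\|F\|_{L^p}^p+\|f\|_{L^p}^p\leq CI .
$$
Fix $a\in(\frac n{n-2},2^*)$. Since $\frac2n+\frac{1-\theta}{2^*}=\frac1p$, the exponent $s$ of Lemma \ref{gradient} is less than $p$. So $\mathcal M_s$ is bounded on $L^p$. The lemma gives $|\nabla f|^2/f\leq C(f+\mathcal M_sF)$, and hence $\||\nabla f|^2/f\|_{L^p}^p\leq CI$. Moreover,
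\begin{equation}\label{laplace}
\Delta f=(1-\theta)u^{-\theta}\Delta u-\frac\theta{1-\theta}\frac{|\nabla f|^2}f .
\end{equation}
The Calder\'on--Zygmund estimate now gives $\|f\|_{W^{2,p}}^p\leq CI$. Together these bounds say that
\begin{equation}\label{energy}
\int_M\big(1+|\nabla\log w|^2+|\nabla^2\log w|\big)^pw^\sigma dV_g\leq CI .
\end{equation}
It remains to recall that $|Rm(g')|_{g'}\leq Cw^{-2}(1+|\nabla\log w|^2+|\nabla^2\log w|)$.
\end{proof}

\begin{rem}\label{below}
The estimate \eqref{energy} persists for $p$ slightly below $\frac{2n}{n+2}$. Integrating $\mathrm{div}(f^{1-p}|\nabla f|^{2p-2}\nabla f)$ and using H\"older's inequality gives $\||\nabla f|^2/f\|_{L^p}\leq C\|\nabla^2f\|_{L^p}$, as in \cite{MK}. This constant and the Calder\'on--Zygmund constant are locally uniform in $p>1$. So the last term of \eqref{laplace} can be absorbed when $|\theta|$ is small, depending on $(M,g)$. The next section uses $p\geq\frac65$ only through \eqref{energy}. Hence for $n=3$, Theorem \ref{main2} also holds for $p$ slightly below $\frac65$.
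\end{rem}

\section{The proof of Theorem \ref{main2}}

Trace inequalities were used to study the distances of Sobolev metrics in \cite{DLX}, where the inverse metrics are also controlled. We need a comparison that allows the conformal factor to vanish.

Let $(N,h)$ be a closed connected $n$-manifold, $n-1<q<n$ and $\kappa=\frac q{n-q}>q$. For $0\leq\phi\in W^{1,q}(N)$ put
$$
D_\phi(x,y)=\inf_\gamma\Big(\int_\gamma\phi^\kappa ds_h\Big)^{1/\kappa},
$$
where $\gamma$ runs over the rectifiable curves from $x$ to $y$.

Suppose that a curve $\gamma$, parametrized by arclength, starts at $x$ and reaches distance $\ell$ from $x$. For $s\in[0,\ell)$ let $\tau(s)$ be the first time at which $\dist(x,\gamma)=s$. We call the image $\lambda$ of Lebesgue measure on $[0,\ell)$ under $\gamma\circ\tau$ the \emph{first passage measure}. It has mass $\ell$, and
\begin{equation}\label{passage}
\lambda(B_r(z))\leq2r\ \text{ for all }z,r,\qquad\int\phi^\kappa d\lambda\leq\int_\gamma\phi^\kappa ds_h .
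\end{equation}
The first inequality is the triangle inequality. The second holds because $\tau(s')-\tau(s)\geq s'-s$ for $s'>s$.

\begin{lem}\label{compare}
$D_\phi$ is continuous on $N\times N$. If $0\leq\phi,\psi\in W^{1,q}(N)$ and $\nu=(|\nabla\phi|^q+|\nabla\psi|^q)dV_h$, then for $\delta<\delta_0$
$$
\sup|D_\phi-D_\psi|\leq C\nu(N)^{\frac1\kappa}\sup_{z\in N}\nu(B_\delta(z))^{\frac1q-\frac1\kappa}+C_\delta\|\phi-\psi\|_{L^1},
$$
where $C$ does not depend on $\delta$.
\end{lem}

\begin{proof}
Let $\ell=\dist(x,y)<\delta_0$ and $B=B_\ell(x)$. Theorem \ref{adams}, applied to the segment from $x$ to $y$, gives
$$
D_\phi(x,y)\leq\ell^{1/\kappa}\phi_B+C\|\nabla\phi\|_{L^q(B)}\leq C\|\phi\|_{L^{n\kappa}(B)}+C\|\nabla\phi\|_{L^q(B)}.
$$
As $n\kappa$ is the Sobolev exponent of $q$, this tends to $0$ with $\ell$. So $D_\phi$ is continuous.

Now let $\gamma:[0,L]\to N$ join any two distinct points $x$ and $y$. Put $t_0=0$. Given $t_i<L$, let $x_i=\gamma(t_i)$, and let $t_{i+1}$ be the \emph{last} time at which $\dist(x_i,\gamma)\leq\delta$. The points $x_i$ are $\delta$-separated. So the process reaches $L$ in at most $C\delta^{-n}$ steps, and the balls $B_i=B_\delta(x_i)$ have bounded overlap.

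Let $\ell_i=\dist(x_i,\gamma(t_{i+1}))$. Let $\lambda_i$ be the first passage measure of mass $\ell_i$ of $\gamma|_{[t_i,t_{i+1}]}$, and let $\lambda_i'$ be arclength on the segment from $x_i$ to $\gamma(t_{i+1})$. Using Theorem \ref{adams} twice, we get
\begin{align*}
\|\psi\|_{L^\kappa(\lambda_i')}&\leq\ell_i^{1/\kappa}\psi_{B_i}+C\nu(B_i)^{1/q}\\
&\leq\|\phi\|_{L^\kappa(\lambda_i)}+C\nu(B_i)^{1/q}+C_\delta\|\phi-\psi\|_{L^1}.
\end{align*}
The segments form a curve from $x$ to $y$. Minkowski's inequality for sums and \eqref{passage} give
$$
D_\psi(x,y)\leq\Big(\int_\gamma\phi^\kappa\Big)^{\frac1\kappa}+C\Big(\sum_i\nu(B_i)^{\frac\kappa q}\Big)^{\frac1\kappa}+C_\delta\|\phi-\psi\|_{L^1}.
$$
Here $\sum_i\nu(B_i)^{\kappa/q}\leq C\nu(N)\sup_i\nu(B_i)^{\kappa/q-1}$. Take the infimum over $\gamma$, and then exchange $\phi$ and $\psi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
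Note that $\frac{n-1}2>\frac{2n}{n+2}$ for $n\geq4$, while $\frac{2n}{n+2}=\frac65$ for $n=3$. In Steps 1 and 2 we may therefore assume, after lowering $p$ if necessary, that $0<\sigma<1$ and that the left side of \eqref{energy} is bounded for $w_k=u_k^{2/(n-2)}$. Put $q=2p$, so that $\kappa=2p/\sigma$. Fix $\alpha$, and write $(N,h)$, $\CS$, $\Phi_k$ for $(N^\alpha,h^\alpha)$, $\CS^\alpha$, $\Phi_k^\alpha$. When $\alpha=0$, all references to the point $\infty$ are to be ignored.

\emph{Step 1. Regularity.} Write $\Phi_k^*g_k=(w_k^\alpha)^2h_k$. Here $h_k=g$ if $\alpha=0$. If $\alpha\geq1$ we take, in normal coordinates at $o^\alpha$,
$$
h_k=\Phi_k^*(\xi_k^2g),\qquad\xi_k(x)=\frac{2r_k^\alpha}{(r_k^\alpha)^2+|x-x_k^\alpha|^2}.
$$
Then $h_k\to h$ smoothly on compact subsets of $\R^n$, and
$$
\xi_k^2+|\nabla\log\xi_k|^2+|\nabla^2\log\xi_k|\leq C|x-x_k^\alpha|^{-2}.
$$
Form the integral in \eqref{energy} over the normal ball with $(w_k/\xi_k,\xi_k^2g)$ in place of $(w,g)$. The powers of $\xi_k$ cancel because $\sigma+2p=n$. So this integral is at most a constant times the original one, plus $C\int|x-x_k^\alpha|^{-2p}w_k^\sigma$. By Hardy's inequality the last term is at most $C\|w_k^{1/\kappa}\|_{W^{1,q}(M)}^q$, which is bounded by \eqref{energy}.

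Thus $(w_k^\alpha)^{\sigma/p}$ is bounded in $W^{2,p}(K)$, and $\phi_k=(w_k^\alpha)^{1/\kappa}$ is bounded in $W^{1,q}(K)$, for every $K\Subset N\setminus\{\infty\}$. For large $k$ the bounds do not depend on $K$. Since $w_k^\alpha\to w^\alpha$ almost everywhere, and a point is removable for Sobolev functions, we obtain
$$
(w^\alpha)^{\sigma/p}\in W^{2,p}(N),\qquad\phi:=(w^\alpha)^{1/\kappa}\in W^{1,q}(N).
$$
At each Lebesgue point of $\phi$, the approximate limit of $w^\alpha$ is $\phi^\kappa$. So \eqref{length} is the assertion that $d^\alpha=D_\phi^\kappa$.

\emph{Step 2. The distance.} Along a subsequence, $(|\nabla\phi_k|^q+|\nabla\phi|^q)dV_h$ converges locally weakly on $N\setminus\{\infty\}$ to a finite measure $\nu$. By continuity it suffices to prove $d^\alpha(x,y)=D_\phi(x,y)^\kappa$ when $x,y\notin\CS$ are not atoms of $\nu$.

Fix $\epsilon>0$. Let $P$ be the finite set consisting of $\infty$ and the atoms of $\nu$ of mass at least $\epsilon$. Choose $\delta$ such that $\nu(\overline B_{2\delta}(z)\setminus P)\leq2\epsilon$ for all $z$. For small $\rho$, take a cut-off function $\eta$ that vanishes on the balls $B_{\rho/2}(z)$, $z\in P$, equals $1$ outside the balls $B_\rho(z)$, and satisfies $0\leq\eta\leq1$ and $|\nabla\eta|\leq C/\rho$. Put $\psi_k=\eta\phi_k\in W^{1,q}(N)$. Since $\phi_k\to\phi$ in $L^q_{loc}(N\setminus\{\infty\})$,
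\begin{gather*}
\lim_k\|\psi_k-\phi\|_{L^1}=\|(1-\eta)\phi\|_{L^1},\\
\lim_k\int|\nabla\eta|^q\phi_k^q\leq C\sum_{z\in P}\|\phi\|_{L^{n\kappa}(B_\rho(z))}^q .
\end{gather*}
Both quantities tend to $0$ with $\rho$. Lemma \ref{compare} therefore gives
\begin{equation}\label{close}
\limsup_{\rho\to0}\limsup_{k\to\infty}\sup|D_{\psi_k}-D_\phi|\leq C\epsilon^{\frac1q-\frac1\kappa},
\end{equation}
with $C$ independent of $\epsilon$.

Next we compare $D_{\psi_k}^\kappa$ with $d_k$. Project a minimizing $g_k$-geodesic from $\Phi_kx$ to $\Phi_ky$ by $\pi_k^\alpha$. Replace the part between its first and last visits to $\overline B_{\rho/2}(\infty)$, if any, by a curve in that ball, where $\psi_k=0$. This shows that
$$
D_{\psi_k}(x,y)^\kappa\leq(1+o(1))\,d_k(\Phi_kx,\Phi_ky).
$$
Conversely, take any curve in $N$ from $x$ to $y$, and follow its image under $\Phi_k$. Whenever the curve reaches a ball $\overline B_\rho(z)$ with $z\in P$, move along a minimizing $g_k$-geodesic to the image of its last point in that ball. Each ball is used at most once, so
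$$
d_k(\Phi_kx,\Phi_ky)\leq(1+o(1))D_{\psi_k}(x,y)^\kappa+\sum_{z\in P}\diam_k\Sigma_k(z,\rho).
$$
Let $k\to\infty$, then $\rho\to0$, and then $\epsilon\to0$. By Lemma \ref{cut} and \eqref{close}, $d^\alpha(x,y)=D_\phi(x,y)^\kappa$.

\emph{Step 3. Positivity when $p\geq\frac n2$.} Let $u=(w^\alpha)^{\frac{n-2}2}\in W^{1,2}(N)$, and assume $u\not\equiv0$. The potentials $(R_k\circ\Phi_k)(w_k^\alpha)^2$ are bounded in $L^{n/2}(h_k)$. Passing to the limit in the scalar curvature equation gives $-\Delta_hu=Qu$ with $Q\in L^{n/2}(N)$. This holds weakly on all of $N$, because a point has zero capacity.

Testing with $(u+\tau)^{-1}$, $\tau>0$, gives $\int|\nabla\log(u+\tau)|^2\leq\|Q\|_{L^1}$. By Poincar\'e's inequality, $u>0$ almost everywhere. Now let $b>0$ and $U=(u+\tau)^{-b}$, and test with $(u+\tau)^{-2b-1}$. For every $e>0$ we obtain
$$
\|U\|_{L^{2^*}}^2\leq C_b\int(1+|Q|)U^2\leq C_b\big\|1+|Q|\big\|_{L^{n/2}(\{u<e\})}\|U\|_{L^{2^*}}^2+C_{b,e}.
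$$
Take $e$ small and let $\tau\to0$. It follows that all negative powers of $u$ are integrable. Hence $1/\phi\in W^{1,q'}(N)$ for $n-1<q'<q$.

Let $x\neq y$, and fix a small $\ell\leq\dist(x,y)$. Let $\lambda$ be the first passage measure of mass $\ell$ of any curve from $x$ to $y$. Theorem \ref{adams} bounds $\int\phi^{-1}d\lambda$ independently of the curve. By H\"older's inequality, $\int\phi^\kappa d\lambda\geq\ell^{\kappa+1}(\int\phi^{-1}d\lambda)^{-\kappa}$. So $d^\alpha(x,y)>0$ by \eqref{passage}. Finally, a continuous distance on a compact Hausdorff space induces its topology.
\end{proof}

\section{The proof of Theorem \ref{main4} and further examples}

\begin{proof}[Proof of Theorem \ref{main4}]
Statements a) and d) follow from Proposition \ref{volume}, and c) is Theorem \ref{main1}. Statement b) follows from Corollary \ref{lower} and Gromov's precompactness theorem.

For the counterexamples, identify $S^n$ minus two poles conformally with $\R\times S^{n-1}$, and consider metrics $b(t)^2(dt^2+g_{S^{n-1}})$. If $b$ is a finite sum of terms $s_j/\cosh(t-t_j)$ with $s_j>0$, then the metric is smooth on $S^n$ and $|b'|+|b''|\leq Cb$. Hence $|R|\leq Cb^{-2}$ and
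$$
\int|R|^pdV\leq C\int_\R b^\sigma dt .
$$
In each example the volumes stay between two positive constants, so normalizing them is harmless.

\emph{The case $p<\frac n2$.} Take $b_k=\sum_{j=0}^k2^{-j}/\cosh(t-jk)$. Since $\sigma>0$, $\int b_k^\sigma$ is bounded. For each $j$ we have $b_k(t+jk)\to2^{-j}/\cosh t$. So there are infinitely many round bubbles.

\emph{The case $p\leq\frac{n-1}2$.} Here $1\leq\sigma<n$. Let $\epsilon\to0$, and take
$$
b=\frac1{\cosh t}+\epsilon\sum_{j=1}^J\frac1{\cosh(t-j)},\qquad J=\lceil\epsilon^{-\sigma}\rceil .
$$
Then $\int b^\sigma\leq C(1+\epsilon^\sigma J)\leq C$. Also $b\to1/\cosh t$ uniformly and in $L^n$, so $g^0$ is round and there are no bubbles. The distance between the poles is $\int b=\pi(1+\epsilon J)$. If $p<\frac{n-1}2$, this tends to infinity, so b) and c) fail. If $p=\frac{n-1}2$, the limit is the round sphere with a segment of length $\pi$ and measure zero attached, so c) fails.

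\emph{The case $p<1$.} Start from $b=k^{-1/n}\exp(-\dist(t,\{1,\dots,k\}))$. This metric is flat away from finitely many spheres. Mollifying $\log b$ at scale $\tau$ gives a smooth metric on $S^n$ with $\int|R|^pdV\leq C_k\tau^{1-p}$, which is at most $1$ for small $\tau$. Since $\sup b\to0$, the conformal factors in stereographic coordinates are at most $o(1)|x|^{-\frac{n-2}2}$. So $u_0=0$ and every rescaling has weak limit zero. Thus a) fails.
\end{proof}

\begin{exa}\label{shortcut}
On the round $S^3$ there is a sequence satisfying \eqref{two} with $p=\frac76$, and \eqref{one} with $p=\frac32$, for which \eqref{length} fails. So neither the restriction on $p$ in dimension three nor the two-sided bound can simply be dropped from Theorem \ref{main2}.

Let $\rho$ be the distance to a great circle $\Gamma$. The function $\log\tan\rho$ is harmonic for $0<\rho<\frac\pi2$. Choose a smooth nondecreasing $\zeta(\rho)$ equal to $\log\tan\rho$ for $\rho\leq\frac\pi8$ and to $0$ for $\rho\geq\frac\pi4$. Choose a smooth convex $\chi$ with $\chi(s)=1$ for $s\leq0$ and $\chi(s)=s$ for $s\geq2$. For large $k$ and small $\epsilon,\tau>0$, put
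$$
U=1+\zeta/k,\qquad u_k=\big(\tau\chi(U/\tau)\big)^{1+\epsilon}.
$$
Then $u_k$ is smooth, $0<u_k\leq1$, and $u_k=\tau^{1+\epsilon}$ near $\Gamma$. By \eqref{scalar},
$$
\int|R_k|^{7/6}d\mu_k\leq C+C\int|\Delta u_k|^{7/6}u_k^{1/6}dV_g .
$$
In the last integral, $\{\rho\geq\frac\pi8\}$ contributes a bounded amount and $\{U\leq0\}$ contributes nothing. On the remaining set, $U$ is harmonic and $C_k^{-1}\leq|\nabla U|\leq C_k$. Its parts $\{U<2\tau\}$ and $\{U\geq2\tau\}$ contribute at most
$$
C_k\tau^{\frac{4\epsilon}3}\qquad\text{and}\qquad C_k\epsilon^{\frac76}\int_0^1s^{\frac{4\epsilon}3-1}ds\leq C_k\epsilon^{\frac16},
$$
respectively. Choose first $\epsilon=\epsilon_k\to0$ and then $\tau=\tau_k\to0$ so that both are at most $1$. By convexity, $\Delta u_k\geq0$ on $\{\rho<\frac\pi8\}$. Hence $R_k^+\leq Cu_k^{-4}$ everywhere, and $\int(R_k^+)^{3/2}d\mu_k$ is bounded as well.

The $u_k$ are bounded and tend to $1$ off $\Gamma$. So there are no bubbles, and $g^0$ is round. But the $g_k$-length of $\Gamma$ tends to zero, so $d^0$ vanishes on $\Gamma\times\Gamma$.
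\end{exa}

\begin{exa}
For $p>\frac n2$, the limit $u_0$ is either positive or identically zero \cite{LZ}. This alternative fails on every $(M,g)$ for every $p<\frac n2$. Let $\zeta\not\equiv0$ be any smooth function on $M$, and let $g_k=w_k^2g$ with $w_k=(\zeta^2+\frac1k)^{p/\sigma}$. Then $|R_k|\leq Cw_k^{-2}(\zeta^2+\frac1k)^{-1}$, so $\int|R_k|^pd\mu_k\leq C$. The limit $u_0$ vanishes exactly on $\{\zeta=0\}$, which can be any proper closed subset of $M$. This is why Theorem \ref{main1} has to allow pseudo-distances.
\end{exa}

\end{document}
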